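\documentclass[10pt]{iopart}
\begin{document}

\title{Cancellation of the twist-4 correction to the Bjorken unpolarized sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determination of $\alpha_s$ from the Bjorken unpolarized sum rule is limited by a poorly known twist-4 matrix element. We eliminate it with the help of the isovector first moment of $F_3$. This requires the ratio $R$ of two twist-4 coefficient functions. We obtain $R=1-(23/72)\,\alpha_s/\pi+\dots$ and calculate its terms with the highest power of $n_f$ to all orders. The resulting sum rule has no target mass corrections, and its $1/Q^2$ term starts only at order $\alpha_s^2$. We estimate that the twist-4 error of $\alpha_s(M_Z)$ falls from $0.012$ to $0.0009$ at $Q^2=4$ GeV$^2$ and from $0.007$ to $0.0004$ at $Q^2=10$ GeV$^2$. The price is one more structure function and a lower sensitivity to $\alpha_s$.
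\end{abstract}

The sum rule derived by Bjorken \cite{Bj} for the structure function $F_1$ of $\nu N$ deep-inelastic scattering offers a way to determine $\alpha_s$ without parton distributions \cite{Mangano,AK}. With $a=\alpha_s(Q^2)/\pi$ in the $\overline{MS}$-scheme, it reads
\begin{equation}
I_1(Q^2)=\int_0^1dx\,\big[F_1^{\nu n}-F_1^{\nu p}\big]=C_1(a)+O(1/Q^2).
\end{equation}
The first three corrections to $C_1$ were calculated in Refs.~\cite{AEM,CGLT,LTV}. The fourth is quoted in Refs.~\cite{BFF,KM}, and the heavy-quark effects of order $\alpha_s^2$ are given in Ref.~\cite{BFF}. For $n_f=3$ massless flavours
\begin{equation}
C_1=1-{\textstyle\frac23}a-2.944a^2-18.60a^3-162.4a^4 .
\end{equation}

Much less is known about the $1/Q^2$ term. Apart from the target mass correction, it comes from one operator \cite{SV},
\[
O_\mu=\bar u\,g\tilde G_{\mu\nu}\gamma_\nu\gamma_5u-(u\to d),\qquad
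\langle p|O_\mu|p\rangle=2p_\mu\langle\!\langle O\rangle\!\rangle ,
\]
whose one-loop anomalous dimension is known \cite{SV,KUYK}. QCD sum rules give $\langle\!\langle O\rangle\!\rangle=0.15$ GeV$^2$ \cite{BrK} and the instanton model gives $0.18$ GeV$^2$ \cite{Weiss}. Taking an error of $0.07$ GeV$^2$, Alekhin and Kataev \cite{AK} found $\Delta\alpha_s(M_Z)=0.012$ at $Q^2=4$ GeV$^2$ and $0.007$ at $Q^2=10$ GeV$^2$.

Two earlier observations suggest how to remove this error. The tree-level twist-4 coefficients of the first moments of $F_1$ and $F_3$ are equal \cite{SV}, and so are the residues of their leading renormalons at large $n_f$ \cite{BK}. Kataev \cite{Kataev} used the latter fact to propose approximate relations between the two Bjorken sum rules and the Gross--Llewellyn Smith sum rule. These three involve three different matrix elements. Here we pair $I_1$ with a moment that involves the same matrix element, and we calculate the radiative corrections to the relation between the two. To our knowledge these corrections have not been published.

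We work in massless QCD with exact isospin and use the operator product expansion. Let $F_{1,2}=F_{1,2}^{\nu n}-F_{1,2}^{\nu p}$. Let $F_3$ be the parity-odd structure function of two flavour non-singlet currents, normalized to $u_v-d_v$ in the parton model. It describes the $\gamma W$ interference known from $\beta$-decay \cite{SGR}, and moments of this type can be calculated on the lattice \cite{Can}. In scattering it is $3(F_3^{\gamma Z,p}-F_3^{\gamma Z,n})$, after the closed-loop contributions of the isoscalar axial current \cite{Bass} have been subtracted. Define
\begin{eqnarray}
N_1=\int_0^1dx\,\frac{\xi^2}{x^2}\Big[F_1-\frac{(\eta-1)(3\eta+1)}{24x}F_2\Big],\nonumber\\
N_3=\int_0^1dx\,\frac{\xi^2}{x^2}\,\frac{1+2\eta}{3}\,F_3 ,
\end{eqnarray}
where $\eta^2=1+4M^2x^2/Q^2$, $\xi=2x/(1+\eta)$, and the elastic peak is included. These are the $n=1$ Nachtmann moments, with $2N_1$ the difference of those of $F_2$ and $F_L$. They receive contributions only from operators of spin one \cite{Nacht}. Hence they have no target mass corrections, and
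\begin{equation}
N_i=C_i(a)-\frac89\,K_i\,\frac{\langle\!\langle O\rangle\!\rangle}{Q^2}+O(1/Q^4),\qquad i=1,3 .
\label{ope}
\end{equation}
The coefficient $C_3$ is that of the polarized Bjorken sum rule \cite{BCK}. For $n_f=3$
\begin{equation}
C_3=1-a-3.583a^2-20.22a^3-175.7a^4 .
\end{equation}

The coefficient functions $K_1$ and $K_3$ multiply the same operator. Their ratio is therefore a series in $a$ which depends neither on the target nor on the renormalization of $O_\mu$. Eq.~(\ref{ope}) gives
\begin{eqnarray}
N_1-C_1=R(a)\,(N_3-C_3)+O(1/Q^4),\label{rel}\\
R=K_1/K_3=1+r_1a+r_2a^2+\dots\nonumber
\end{eqnarray}
Our main result is
\begin{equation}
r_1=\frac38\,C_A-\frac{13}{12}\,C_F=-\frac{23}{72},
\label{r1}
\end{equation}
together with, for every $n\ge1$,
\begin{eqnarray}
r_{n+1}=\frac14\Big(-\frac{n_f}{6}\Big)^n\frac{d^n}{du^n}\Big[e^{5u/3}B(u)\Big]_{u=0}+O(n_f^{n-1}),\label{rn}\\
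B(u)=\Omega\Big[C_F\,\frac{2u^3+7u^2-11u-52}{u-2}-\frac38\,C_A\,(2u^2+7u+24)\Big],\label{B}\\
\Omega=\frac{1}{(u-1)(u+2)(u+3)} .\nonumber
\end{eqnarray}
In particular, the $n_f$-term of $r_2$ is $(397C_F/864-17C_A/128)\,n_f=0.214\,n_f$. We first derive these formulae and then turn to the errors of $\alpha_s$.

By chiral symmetry, both $K_i$ can be read off from the product of two left-handed currents attached to the open quark line. One ordering of the currents is enough, since the other follows by crossing. We use the background field method in Euclidean space, with
\[
P=-iD,\qquad H_{\alpha\beta}=[P_\alpha,P_\beta],\qquad \hat v=\gamma_\alpha v_\alpha .
\]
The tree amplitude is $\bar\psi\gamma_\mu(\hat P+\hat q)^{-1}\gamma_\nu\psi$. All amplitudes are needed to second order in $P$. The field $H$ is itself of second order, so it can be treated as a commuting constant. Total derivatives are dropped, and $\hat P\psi=\bar\psi\hat P=0$. The twist-4 operator can then be written as $O_\mu=\bar\psi\gamma_\mu P^2\psi$.

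The Dirac algebra is shortest in terms of quaternions. We identify a vector with $v=v_\alpha e_\alpha$, where $e_0=1$ and $e_{1,2,3}$ are the imaginary units. Latin indices run from 1 to 3, and a bar denotes quaternion conjugation. Between chiral spinors the string $\hat v_1\hat v_2\hat v_3\cdots$ equals $\hat X$ with $X=v_1\bar v_2v_3\cdots$. Quark propagators stand in even places and so become inverse quaternions $k^{-1}$. The field is described by the two imaginary quaternions $f=\frac12H_{\alpha\beta}e_\alpha\bar e_\beta$ and $f'=\frac12H_{\alpha\beta}\bar e_\alpha e_\beta$. For any $Y$ and $v$,
\begin{eqnarray}
e_\alpha Ye_\alpha=-2\bar Y,\qquad \bar e_\alpha Ye_\alpha=4\,{\rm Re}\,Y,\qquad e_lYe_l=-Y-2\bar Y,\nonumber\\
H_{\alpha\beta}e_\alpha v_\beta={\textstyle\frac12}(fv-vf'),\qquad H_{\alpha\beta}e_\alpha Ye_\beta=-f\bar Y-\bar Yf' .
\label{ids}
\end{eqnarray}

We represent a function of $P$ by its Weyl symbol $X(p)$, which corresponds to symmetric ordering. A product of two operators has the symbol
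\[
X_1X_2+{\textstyle\frac12}H_{\alpha\beta}\,\partial_\alpha X_1\,\partial_\beta X_2 .
\]
Since $\hat P^2=P^2+\frac12\gamma_\alpha\gamma_\beta H_{\alpha\beta}$, the quark propagator has the symbol $k^{-1}-(k^{-1}f+f'k^{-1})/(2|k|^2)$. By Eq.~(\ref{ids}), the terms linear in $f$ of a chain of propagators are obtained from the replacements
\begin{equation}
k^{-1}\to-\frac{k^{-1}f}{2|k|^2},\qquad
N=k_1^{-1}\cdots k_2^{-1}\to-\frac12\,k_1^{-1}f\bar Nk_2^{-1}.
\label{chain}
\end{equation}
The first is applied to each propagator in turn, and the second to each pair.

Next we extract the operator $O_\mu$. The spin-one part of $\bar\psi\gamma_\mu P_{(\alpha}P_{\beta)}\psi$ is fixed by its traces to be
\[
{\textstyle\frac1{18}}\,(5\delta_{\alpha\beta}O_\mu-\delta_{\mu\alpha}O_\beta-\delta_{\mu\beta}O_\alpha).
\]
For $f=f_le_l$, covariance makes the spin-one part of $\bar\psi\hat Xf_l\psi$ a multiple of $(e_lX)\cdot O$. The equation of motion $\bar\psi(P^2+f)=0$ fixes the factor to be $1/3$. Thus the twist-4 part of an amplitude is $V\cdot O$, where $V$ follows from the rules
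\begin{eqnarray}
X(p)\to{\cal D}X={\textstyle\frac1{36}}\big[5\,\partial^2X-2e_\alpha\partial_\alpha\partial_\beta X_\beta\big]_{p=0},\label{D}\\
UfU'\to{\textstyle\frac13}e_lUe_lU'=-{\textstyle\frac13}(U+2\bar U)U',\qquad
Uf'U'\to{\textstyle\frac13}Ue_lU'e_l .\label{frule}
\end{eqnarray}

Set $q=e_0$, so that $Q=1$. For spatial components of the currents, the twist-2 and twist-4 coefficients are
\[
X_{ij}(0)=-C_1\delta_{ij}+C_3\epsilon_{ijl}e_l,\qquad
V_{ij}={\textstyle\frac89}(K_1\delta_{ij}-K_3\epsilon_{ijl}e_l).
\]
Let $\Pi_{ij}=\delta_{ij}+\frac13e_je_i$ and ${\cal P}V={\rm Re}\,(V_{ij}\Pi_{ij})$. This is the projection on total spin $3/2$ of the quark and the current. It gives
\begin{equation}
{\cal P}X(0)=-2(C_1-C_3),\qquad {\cal P}V={\textstyle\frac{16}{9}}(K_1-K_3).
\label{proj}
\end{equation}
Three selection rules remove most terms of the calculation.

(i) A term of $V_{ij}$ which begins with $e_i$ or ends with $e_j$ does not contribute, because $\Pi_{ij}e_i=e_j\Pi_{ij}=0$.

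(ii) A string containing $f$ does not contribute if it begins with $e_if$ or ends with $e_j$. The mirror statement holds for $f'$. This follows from (i) and Eq.~(\ref{frule}).

(iii) ${\cal PD}$ annihilates $e_i\,p\,L_j(p)$ for any linear function $L_j$. The term with $\partial^2$ is covered by (i). The other term is proportional to ${\rm Re}(e_\alpha\Pi_{ij})\,\partial_\alpha\partial_\beta\,{\rm Re}(\bar e_\beta e_ipL_j)$. If $\partial_\beta$ acts on the explicit $p$, one meets $\bar e_\beta e_ie_\beta=0$. If $\partial_\alpha$ does, one meets $e_i\bar\Pi_{ij}=0$.

At tree level the second-order part of the symbol is $e_i[\,pp-\frac12(f+f')]e_j$, so (ii) and (iii) give $K_1=K_3$. Explicitly, Eqs.~(\ref{D}) and (\ref{frule}) yield $V_{ij}=-(\frac59+\frac13)e_ie_j$. Thus $K_1=K_3=1$, and the factor $8/9$ of Ref.~\cite{SV} is reproduced.

This cancellation holds in an arbitrary gluon field and uses only the quark equation of motion. At one loop, the ultraviolet subdivergences and the renormalization of $O_\mu$ therefore multiply a vanishing projection. So $K_1-K_3$ is finite, and it can be calculated in four dimensions with any regulator that respects background gauge invariance. We multiply the gluon propagator by $t^{-u}$, where $t=|k|^2$.

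In the background Feynman gauge \cite{Abbott} this propagator is $(P^2+2H)^{-1}$. There is an overall colour factor $C_F$. Relative to it, a field attached to the gluon has the weight $\kappa=C_A/(2C_F)$, and a field attached to the quark inside the loop has the weight $1-\kappa$. We write the symbol of the gluon line as
\begin{equation}
\delta_{\alpha\beta}\,t^{-1-u}-2\kappa\chi\,H_{\alpha\beta}\,t^{-2-u}.
\label{gluon}
\end{equation}
The one-loop result corresponds to $u=0$ and $\chi=1$, but we keep both parameters for later use.

A symbol is the Fourier transform of a kernel with the straight Wilson line removed. The gluon and the quark chain under it join the same two points, so their symbols are simply convolved. By Eq.~(\ref{ids}), the loop replaces the enclosed chain $Y(k)$ by
\begin{equation}
\lambda\int_0^\infty t\,dt\,\Big\langle-2\bar Y\,|k-p|^{-2-2u}+2\kappa\chi\,(f\bar Y+\bar Yf')\,t^{-2-u}\Big\rangle .
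\label{loop}
\end{equation}
Here $\lambda=C_Fa/4$, the brackets denote the angular average, and the field terms inside $Y$ carry the factor $1-\kappa$.

There are four graphs: the self-energy of the middle propagator, two vertex corrections and the box. Loops on the external legs are scaleless. Conjugation, combined with a reflection of the spatial momenta, $i\leftrightarrow j$ and $f\leftrightarrow-f'$, leaves ${\cal P}$ unchanged and exchanges the two vertices. Hence the two vertices contribute equally, and the total $f'$-term equals the total $f$-term.

Put $z=k$ and $w=k+1$. These lie in the plane spanned by $1$ and $\vec k$, and they multiply as complex numbers. Choose $e_1$ along $\vec k$. For $y$ in this plane, $e_1y=ye_1$ and $e_{2,3}\,y=\bar y\,e_{2,3}$. Summation over $i$ and $j$ then gives
\begin{equation}
{\cal P}[y_1e_jy_2e_iy_3]=-{\textstyle\frac23}\,{\rm Re}\big[y_1y_3(y_2+3\bar y_2)+y_1\bar y_3(y_2+\bar y_2)\big].
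\label{P1}
\end{equation}
With $z=\sqrt t\,e^{i\theta}$, all integrals take the form
\[
J[g]=\int_0^\infty dt\,t^{-u}\int_0^{2\pi}\frac{d\theta}{2\pi}\,(1-\cos2\theta)\,{\rm Re}\,g .
\]
Let $\rho_n=1/(u-n)$, $\delta=n-m$ and $s=(-1)^{m+n}/2$. Then
\begin{eqnarray}
J[z^m\bar z^n/w]=s\,(\rho_n-2\rho_{n+1}+\rho_{n+2}),\nonumber\\
J[z^m\bar z^n/w^2]=s\,[(\delta-1)\rho_n-2(\delta+1)\rho_{n+1}+(\delta+3)\rho_{n+2}],\nonumber\\
J[z^m\bar z^n/|w|^2]=s\,(\rho_m-\rho_{m+1}+\rho_n-\rho_{n+1}),\nonumber\\
J[z^m\bar z^n/(w|w|^2)]=s\,[\rho_m+(\delta-1)\rho_n-(\delta+2)\rho_{n+1}].
\label{J}
\end{eqnarray}
These follow by expanding in $z$ for $t<1$ and in $1/z$ for $t>1$, and continuing each range analytically in $u$. In the last two lines one first separates $w$ from $\bar w$ by means of $1-\cos2\theta=-(w-\bar w)^2/(2t)$. The singularity at $w=0$ is at most $|w|^{-3}$ and is integrable.

For the box $Y=z^{-1}e_iw^{-1}e_jz^{-1}$, and
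\begin{eqnarray}
W\equiv\bar Y=\bar z^{-1}e_j\bar w^{-1}e_i\bar z^{-1},\qquad {\cal P}W=-{\textstyle\frac23}\,{\rm Re}\,h,\nonumber\\
h=\frac{z^{-2}+3\bar z^{-2}+2/t}{w},\qquad J[h]=\frac{6}{(u+1)(u^2-4)},\qquad J[h/t]=6\Omega .
\end{eqnarray}
At twist two only the box survives rule (i). Eq.~(\ref{proj}) then gives $C_1-C_3=4\lambda/[(1+u)(4-u^2)]$. This is $a/3$ at $u=0$, and for all $u$ it agrees with the difference of the two Borel transforms in Ref.~\cite{BK}.

We now calculate the twist-4 terms, omitting the common factor $\lambda$, and begin with those of second order in $p$. For a quaternion $X_0$ independent of $p$,
\begin{equation}
{\cal D}\big[X_0|k-p|^{-2-2u}\big]=\frac{1+u}{9\,t^{2+u}}\Big[(4u-1)X_0-(2+u)\frac{z\bar X_0z}{t}\Big].
\label{Dk}
\end{equation}
In the box $X_0=-2W$. Since $z\bar Wz=e_iw^{-1}e_j$ is removed by (i), the box contributes $\frac89(1+u)(4u-1)\Omega$.

In the right vertex the loop is preceded by $e_i(1+p)^{-1}$, which by (iii) can be replaced by $e_i$. Thus $X_0=2e_i\bar z^{-1}e_j\bar w^{-1}$. Only the second term of Eq.~(\ref{Dk}) survives, and
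\[
{\cal P}[z\bar X_0z]=-\frac43\,{\rm Re}\,\frac{2z+\bar z+3z^2/\bar z}{w},\qquad
J\big[{\cal P}[z\bar X_0z]/t^2\big]=8\Omega .
\]
Each vertex therefore contributes $-\frac89(1+u)(2+u)\Omega$.

The self-energy graph equals $\sigma\,e_i(1+p)^{-1}|1+p|^{-2u}e_j$, with $\sigma=-2J[1/w]=-2\rho_0\rho_1\rho_2$. By (i) and (iii), only the term $2u(1+u)\,p_0^2\,\sigma\,e_ie_j$ matters. It gives $\frac49u(1+u)\sigma$. The sum of the four graphs is
\begin{equation}
S_p={\textstyle\frac89}(1+u)\big[(2u-5)\Omega-\rho_1\rho_2\big].
\label{Sp}
\end{equation}

Now consider the terms linear in $f$. The self-energy and the left vertex end with $e_j$ and drop out by (ii). In the right vertex, four kinds of terms begin with $e_if$ and drop out as well:
\begin{itemize}
\item the field term of the outer propagator;
\item the pairing of the outer propagator with the loop;
\item the field term of the gluon;
\item the field term of $z^{-1}$.
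\end{itemize}
What remains comes from Eq.~(\ref{chain}) applied to $w^{-1}$ and to the pair in $Y=w^{-1}e_jz^{-1}$. It is $(1-\kappa)\,e_iUf\bar w^{-1}$, with
\[
U=\bar z^{-1}e_j/|w|^2-(\bar zw)^{-1}e_jz^{-1}.
\]
Eq.~(\ref{frule}) and rule (i) turn $e_iUf\bar w^{-1}$ into $\frac23\bar Ue_i\bar w^{-1}$. By Eq.~(\ref{P1}), the projection of the latter is
\begin{equation}
\frac49\,{\rm Re}\Big[\frac{4/z+2/\bar z}{w|w|^2}-\frac{1/t+\bar z^{-2}}{w^2}-\frac{1/t+3z^{-2}}{|w|^2}\Big].
\end{equation}
The integral of the first term in the bracket is $6\rho_1$, and the integrals of the other two cancel. The vertex thus gives $\frac83(1-\kappa)\rho_1$.

In the box, the field term of the gluon is $2\kappa\chi fW/t$. It becomes $-2\kappa\chi W/t$ and gives $8\kappa\chi\Omega$. The six terms from the quark chain are listed in Table~\ref{tab:box}. By Eq.~(\ref{J}), the first three rows integrate to $-36\Omega$, the fourth to $2\rho_1-8\rho_{-2}$, and the last two together to $4\rho_1-4\rho_{-2}$.

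\begin{table}
\caption{Terms of $-2\bar Y$ linear in $f$ for the box, without the factor $1-\kappa$. The propagators of $Y$ are numbered from the left. After Eqs.~(\ref{frule}) and (\ref{P1}) are applied, each term equals $\frac29\,{\rm Re}\,g$.}
\label{tab:box}
\begin{center}
\begin{tabular}{lll}
\hline
Origin & Term & $g$\\
\hline
1 & $-\bar z^{-1}e_j\bar w^{-1}e_if\bar z^{-1}/t$ & $-h/t$\\[3pt]
3 & $-fW/t$ & $-3h/t$\\[3pt]
pair 1,3 & $-e_iw^{-1}e_jz^{-1}f\bar z^{-1}/t$ & $-2h/t$\\[3pt]
2 & $-\bar z^{-1}e_jf\bar w^{-1}e_i\bar z^{-1}/|w|^2$ & $(5\bar z^{-2}-z^{-2}+2/t)/(w|w|^2)$\\[3pt]
pair 1,2 & $\bar z^{-1}e_j(z\bar w)^{-1}e_iw^{-1}f\bar z^{-1}$ & $2/(tz|w|^2)+[3\bar z^{-3}+1/(t\bar z)]/w^2$\\[3pt]
pair 2,3 & $(\bar zw)^{-1}e_jz^{-1}f\bar w^{-1}e_i\bar z^{-1}$ & $2/(tz|w|^2)-[3\bar z^{-3}+3/(t\bar z)+2/(tz)]/w^2$\\[3pt]
\hline
\end{tabular}
\end{center}
\end{table}

Adding the vertex and the box, and doubling the sum to include $f'$, we obtain
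\begin{equation}
\frac{16}{9\lambda}(K_1-K_3)=S_p+2(1-\kappa)\Big[4\rho_1-\frac83\rho_{-2}-8\Omega\Big]+16\kappa\chi\Omega .
\label{sum}
\end{equation}
All poles at $u=0$ have cancelled, as they must. At $u=0$ and $\chi=1$ the right-hand side is $\frac8{27}-8+\frac{16}3\kappa$. Thus $K_1-K_3=\lambda(3\kappa-\frac{13}3)$, which is Eq.~(\ref{r1}).

The rules can be tested on ${\rm Re}\,V_{ii}=\frac83K_1$, which is divergent. For this projection the residues at $u=0$ of the self-energy, the two vertices and the box are $-\frac83+4\kappa$, $\frac{128}9-4\kappa$ and $-\frac{40}9$, in units of $\lambda$. Their sum $\frac{64}9$ corresponds to the term $-\frac89a\ln(Q^2/\mu^2)$ in $K_1$, in agreement with the known anomalous dimension \cite{SV,KUYK}.

It remains to derive Eq.~(\ref{rn}). The highest powers of $n_f$ come from the same four graphs with quark bubbles on the gluon line. The background field may now be attached to one of the bubbles, as in the calculation of the chromomagnetic moment by Grozin and Neubert \cite{GN}. In this paragraph and the next, $H$ is in the adjoint representation. Before gauge fixing, the inverse gluon propagator has the symbol
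\[
\Gamma_{\alpha\beta}=Z\,(t\delta_{\alpha\beta}-k_\alpha k_\beta)+\phi_1H_{\alpha\beta}+\phi_2E_{\alpha\beta}/t ,
\]
where
\[
Z(t)=1-\frac{n_fa}{6}\Big(\ln t-\frac53\Big),\qquad E_{\alpha\beta}=k_\alpha(Hk)_\beta-k_\beta(Hk)_\alpha .
\]
The Ward identity $P_\alpha\Gamma_{\alpha\beta}=0$ gives $\phi_1=\frac32Z+tZ'+\phi_2$, so only the finite function $\phi_2$ has to be calculated. We put $m=\ell+k$ and combine the insertions on the two quark lines. The integrand of the bubble is then proportional to
\[
\frac{m_\alpha\ell_\beta+\ell_\alpha m_\beta-\delta_{\alpha\beta}\,m\cdot\ell}{m^2\ell^2}
+\frac{m\cdot\ell\,H_{\alpha\beta}+m_\alpha(H\ell)_\beta-m_\beta(H\ell)_\alpha}{m^4\ell^2}.
\]
After integration with $d^4\ell/\pi^2$, the first term contains $\frac13k_\alpha k_\beta\ln t$ and the second contains $-E_{\alpha\beta}/(2t)$. Hence $\phi_2=\frac32tZ'$.

Let ${\cal M}=P^2+2H$. The operator $Z({\cal M}){\cal M}-P_\alpha Z(P^2)P_\beta$ obeys the same Ward identity and has $\phi_2=tZ'$. So $\Gamma$ differs from it by $\frac12tZ'(H+E/t)$. With $d(t)=1/(tZ)$, the propagator is therefore
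\begin{equation}
d\,\delta_{\alpha\beta}+\big(2d'-{\textstyle\frac12}tZ'd^2\big)H_{\alpha\beta}
=d\,\delta_{\alpha\beta}+\Big(\frac52d'+\frac{d}{2t}\Big)H_{\alpha\beta},
\label{dressed}
\end{equation}
up to terms with $P_\alpha$ on the left or $P_\beta$ on the right. Such terms do not contribute. They replace a gluon vertex by a commutator with $\hat P$, and the sum over the positions of this vertex telescopes. One end of the sum vanishes by the equation of motion. The other end is a loop through which $q$ does not flow, and it is scaleless.

Eq.~(\ref{dressed}) is linear in $d$, and
\[
d=\sum_{n\ge0}\Big(-\frac{n_fa}{6}\Big)^n\frac{\partial^n}{\partial u^n}\Big[e^{5u/3}\,t^{-1-u}\Big]_{u=0}.
\]
Substituting $t^{-1-u}$ for $d$ gives Eq.~(\ref{gluon}) with $\chi=1+5u/4$. For this value Eq.~(\ref{sum}) becomes $K_1-K_3=\frac14aB(u)$. The corrections to $K_3=1$ affect the ratio $R$ only at the next order in $1/n_f$, so Eq.~(\ref{rn}) follows.

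The value of $\chi$ can also be tested. In the on-shell vertex of a heavy quark, Eq.~(\ref{gluon}) gives a $C_A$-term proportional to $(2\chi-1-u)\,\Gamma(u)\Gamma(1-2u)/\Gamma(2-u)$. For $\chi=1+5u/4$ this has the $u$-dependence found in Eq.~(27) of Ref.~\cite{GN}.

We now apply the result. For $n_f=3$, Eqs.~(\ref{ope}) and (\ref{r1}) lead to the sum rule
\begin{eqnarray}
N_1-\Big(1-\frac{23}{72}a\Big)N_3&=&\frac{47}{72}a+0.319a^2+0.47a^3+6.9a^4+\dots\nonumber\\
&&-\,\big(r_2a^2+\dots\big)\,\frac89\frac{\langle\!\langle O\rangle\!\rangle}{Q^2}+O(1/Q^4).
\label{final}
\end{eqnarray}
The four-loop coefficient has dropped from $162$ to about $7$. This is natural, because the leading renormalon is tied to the twist-4 term.

The errors that follow are estimates and rest on stated assumptions. As in Ref.~\cite{AK}, we take $\langle\!\langle O\rangle\!\rangle=0.15\pm0.07$ GeV$^2$. We use $\alpha_s(Q)=0.30$ and $0.25$ at $Q^2=4$ and $10$ GeV$^2$. An error $\Delta$ of a sum rule is converted by
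\begin{equation}
\Delta\alpha_s(M_Z)\simeq\pi\Big[\frac{0.118}{\alpha_s(Q)}\Big]^2\frac{\Delta}{S},
\end{equation}
where $S$ is the modulus of the derivative with respect to $a$ of the equation being solved. For $I_1$ with the lowest-order slope $S=2/3$, this gives $0.011$ and $0.007$, close to the values of Ref.~\cite{AK}. A stricter benchmark is $I_1$ with the four-loop slope, which we also include in Table~\ref{tab:err}.

The errors in the table are assigned as follows.
\begin{itemize}
\item For Eq.~(\ref{final}), the whole remaining twist-4 term is counted as an error. We estimate $r_2\approx-2.9$ from Eq.~(\ref{rn}) by the naive non-abelianization $n_f\to n_f-33/2$ \cite{BG}.
\item The truncation error is taken to be the $a^4$-term.
\item The twist-6 term does not cancel, as the pole of $C_1-C_3$ at $u=2$ indicates. We assume it to be of size $(\frac89\langle\!\langle O\rangle\!\rangle/Q^2)^2$ in both sum rules.
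\end{itemize}

\begin{table}
\caption{Estimated theoretical errors of $\alpha_s(M_Z)$ in massless QCD with $n_f=3$.}
\label{tab:err}
\begin{center}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$Q^2=4$ GeV$^2$} & \multicolumn{2}{c}{$Q^2=10$ GeV$^2$}\\
 & $I_1$, four loops & Eq.~(\ref{final}) & $I_1$, four loops & Eq.~(\ref{final})\\
\hline
Slope $S$ & 2.30 & 0.49 & 1.82 & 0.45\\
Twist 4 & 0.0033 & 0.0009 & 0.0024 & 0.0004\\
Truncation & 0.0029 & 0.0006 & 0.0025 & 0.0004\\
Twist 6 (assumed) & 0.0002 & 0.0011 & 0.0001 & 0.0003\\
Sum in quadrature & 0.0044 & 0.0015 & 0.0035 & 0.0006\\
\hline
\end{tabular}
\end{center}
\end{table}

The total is about three and five times smaller than for $I_1$ at four loops, and about eight and eleven times smaller than in Ref.~\cite{AK}. This gain has a cost. The slope is four to five times smaller, so experimental errors weigh correspondingly more. Charged-current data alone do not suffice, because the Gross--Llewellyn Smith integral is isoscalar. A fit to data must also include the heavy-quark corrections, which are not part of Table~\ref{tab:err}.

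To summarize, the twist-4 matrix element can be removed from the Bjorken unpolarized sum rule at a single value of $Q^2$, by a relation whose coefficient is now known at order $\alpha_s$ and to all orders at large $n_f$. Since $R$ does not depend on the target, Eq.~(\ref{rel}) also holds for a nucleus. There the moments are taken over the full nuclear range of $x$, and the $C_i$ are multiplied by the excess of protons over neutrons. The nuclear corrections raised in Ref.~\cite{AK} thus cancel at order $1/Q^2$. Conversely, with $\alpha_s$ fixed, Eq.~(\ref{rel}) is a parameter-free test of the operator product expansion at twist four. The $n_f$-independent part of $r_2$ and the twist-6 term remain to be calculated.

\end{document}
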